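\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{setspace}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ass}{Assumption}
\newtheorem{defi}{Definition}

\begin{document}
\onehalfspacing

\title{\bf A Short Proof of Statistical Discrimination\\ in Ratings-Guided Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Che, Kim, and Zhong show that a market with unbiased ratings can treat two identical groups of sellers differently, and that the buyer masses at which this happens form an interval. This paper gives a shorter, self-contained proof. In logarithmic coordinates the slope of the buyers' payoff is bell-shaped, so each ray from its peak carries exactly one solution of the indifference condition. The theorem then follows from the intermediate value theorem on $[0,\pi]$.
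\end{abstract}

\section{Introduction}

A rating is refreshed only when its holder trades. A good rating therefore says more about a seller from a group that buyers visit often, and this gives buyers a reason to keep visiting that group. \citet{CKZ}, henceforth CKZ, build a directed-search model of this feedback. Their main result, Theorem~1 of their paper, says that once the matching elasticity $k$ exceeds a threshold $\underline{k}$, the buyer masses that admit a discriminatory steady state form a nondegenerate interval, bounded away from zero and infinity.

The difficulty lies in describing the pairs of distinct queue lengths at which good-rated sellers give buyers the same payoff. CKZ first find the shape of that payoff. They reduce the sign of its derivative to a quadratic, maximize the quadratic to obtain $\underline{k}$, and verify that its roots are positive. They then invert the indifference curve on each of its three monotone pieces. Each way of choosing two pieces gives an interval of buyer masses, and a last step joins the three intervals.

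This paper replaces those steps with one observation. In logarithmic coordinates, the slope of the payoff falls with the distance from a single point. Two queue lengths give the same payoff exactly when the average slope between them is zero, and dilating the pair about that point lowers the average. Each direction thus contains exactly one solution, and a single angle indexes all the equilibria that favor a given group. The argument needs no quadratic, no inverse branches, and no gluing. The threshold can be read off directly, since the peak slope is $1/\underline{k}-1/k$. CKZ's stability theorem follows in a few more lines.

The theory of statistical discrimination begins with \citet{Phelps} and \citet{Arrow}. Self-confirming differences between groups come from skill investment in \citet{CL} and \citet{MSS}, and from occupational choice in \citet{GN}. Recent studies of ratings and discrimination, such as \citet{SS} and \citet{LP}, use other models, and I know of no proof of CKZ's theorem besides their own. The model and both theorems below are theirs. So is the substance of the steady-state reduction in Section~\ref{ss:steady}, which I derive again so that none of their results is assumed.

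Two mathematical ideas also have precedents. Dividing an equation by a factor that vanishes on its trivial solutions is standard in bifurcation theory \citep{CR}; here the factor is the gap between the groups. Following pairs of points of equal height on a graph is the subject of the mountain-climbing problem \citep{Whittaker,DT}. No result from either literature is used.

\section{Model}

The model is that of CKZ.

\paragraph{Players.} Sellers form two permanent groups $\ell=1,2$, each of mass $1/2$. A seller has a hidden type $i\in\{H,L\}$, which switches at rate $\delta>0$, and a public rating $j\in\{G,B\}$. Buyers have mass $Q>0$, and each chooses a submarket $(j,\ell)$ in which to search.

\paragraph{Matching.} The queue length $\lambda$ of a submarket is its number of buyers per seller. Sellers there are matched at rate $\lambda^{k}$ and buyers at rate $\lambda^{k-1}$, where $k\in(0,1)$.

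\paragraph{Trade.} A match with a type-$i$ seller gives the buyer $u_i-p$, where $u_H>u_L$, and both parties return to the market at once. Write
\[
a:=\frac{u_H+u_L}{2}-p,\qquad b:=u_H-p,\qquad c:=u_L-p,
\]
so that $c<a<b$ and $b+c=2a$. CKZ's standing assumption is maintained throughout.

\begin{ass}\label{as:trade}
$a>0$.
\end{ass}

Their threshold is
\[
\underline{k}:=\frac12\left(1+\sqrt{1-\frac{u_H-u_L}{2(u_H-p)}}\right)=\frac{\sqrt a+\sqrt b}{2\sqrt b}.
\]

\paragraph{Ratings.} The wrong ratings are $G$ for type $L$ and $B$ for type $H$. A trade corrects a wrong rating with probability $\alpha\in(0,1]$. Ratings change in no other way.

\paragraph{Belief and Search Decision.} Let $P_{ij}^\ell$ be the mass of type-$i$ sellers in submarket $(j,\ell)$, and let $\mu_j^\ell$ be the share of type $H$ there. Searching in that submarket pays
\[
(\lambda_j^\ell)^{k-1}\bigl(\mu_j^\ell b+(1-\mu_j^\ell)c\bigr).
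\]
At queue length zero the belief is $1/2$, so the payoff is $+\infty$.\footnote{This belief is forced by \eqref{eq:stationary} if the submarket contains sellers, and is a convention otherwise.}

\paragraph{Solution Concept.} An equilibrium consists of seller masses and queue lengths that meet three conditions.
\begin{itemize}
\item \textbf{Stationarity}: Within each group,
\begin{equation}\label{eq:stationary}
\begin{aligned}
\delta P_{HG}&=\delta P_{LG}+\alpha\lambda_B^kP_{HB}, &\qquad (\delta+\alpha\lambda_G^k)P_{LG}&=\delta P_{HG},\\
\delta P_{LB}&=\delta P_{HB}+\alpha\lambda_G^kP_{LG}, &\qquad (\delta+\alpha\lambda_B^k)P_{HB}&=\delta P_{LB}.
\end{aligned}
\end{equation}
\item \textbf{Optimality}: Any submarket with buyers pays a non-negative amount, and no submarket pays more.
\item \textbf{Market clearing}: Each group's seller masses sum to $1/2$. If a positive payoff is available, the buyer masses sum to $Q$.
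\end{itemize}
An equilibrium is \emph{discriminatory} if $\lambda_j^1\ne\lambda_j^2$ for some rating $j$.

\section{Equilibrium Characterization}

\subsection{Steady state distributions and payoffs}\label{ss:steady}

Consider one group with queue lengths $\lambda_G,\lambda_B>0$. Put $t(\lambda):=\alpha\lambda^k/(2\delta)$ and $t_j:=t(\lambda_j)$. System \eqref{eq:stationary} is equivalent to $P_{HG}=(1+2t_G)P_{LG}$, $P_{LB}=(1+2t_B)P_{HB}$, and $t_GP_{LG}=t_BP_{HB}$, that is, to
\begin{equation}\label{eq:masses}
(P_{HG},P_{LG},P_{HB},P_{LB})\ \propto\ \left(2+\frac1{t_G},\ \frac1{t_G},\ \frac1{t_B},\ 2+\frac1{t_B}\right).
\end{equation}
The payoff in each submarket therefore depends on its own queue length alone:
\[
u_G(\lambda)=\lambda^{k-1}\,\frac{a+b\,t(\lambda)}{1+t(\lambda)},\qquad
u_B(\lambda)=\lambda^{k-1}\,\frac{a+c\,t(\lambda)}{1+t(\lambda)}.
\]
The function $u_G$ is always positive. The function $u_B$ is positive exactly on an initial interval, possibly all of $(0,\infty)$. There both of its factors are positive with negative derivatives, and it falls from $\infty$ to $0$. So each positive payoff $v$ is attained at exactly one queue length $u_B^{-1}(v)$, which is smooth and decreasing in $v$.

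By \eqref{eq:masses}, the group's number of buyers per seller is
\[
\Theta(\lambda_G,\lambda_B)=\frac{\lambda_Gw(\lambda_G)+\lambda_Bw(\lambda_B)}{w(\lambda_G)+w(\lambda_B)},\qquad w(\lambda):=1+\frac1{t(\lambda)}=1+\frac{2\delta}{\alpha}\lambda^{-k}.
\]
Its partial derivative in $\lambda_j$ has the sign of $(\lambda w)'-\Theta w'$ at $\lambda_j$. This is positive because $(\lambda w)'>0>w'$.

Now measure the $G$-queue on a logarithmic scale. For $x\in\mathbb R$, let $\Lambda(x)$ be the queue length at which $t=\sqrt{a/b}\,e^x$; it is a positive multiple of $e^{x/k}$. Define the smooth functions
\[
f(x):=\log u_G(\Lambda(x)),\qquad N(x):=\Theta\bigl(\Lambda(x),\,u_B^{-1}(e^{f(x)})\bigr)>0.
\]
Thus $N(x)$ is a group's number of buyers per seller when its $G$-queue is $\Lambda(x)$ and its two submarkets pay the same.

\begin{lem}\label{lem:reduction}
Through $\lambda_G^\ell=\Lambda(x_\ell)$, equilibria correspond one-to-one to the pairs $(x_1,x_2)\in\mathbb R^2$ with
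\begin{equation}\label{eq:equilibrium}
f(x_1)=f(x_2)\qquad\text{and}\qquad Q=\frac{N(x_1)+N(x_2)}{2}.
\end{equation}
The equilibrium is discriminatory if and only if $x_1\neq x_2$.
\end{lem}

\begin{proof}
A zero queue length would offer an infinite payoff. Market clearing would then place buyers in some submarket, where the payoff is finite, contrary to optimality. So all queue lengths are positive, and by \eqref{eq:masses} every submarket has sellers and hence buyers. The four payoffs are then equal, and they are positive because $u_G>0$. This gives $f(x_1)=f(x_2)$ and $\lambda_B^1=\lambda_B^2=u_B^{-1}(e^{f(x_1)})$, and market clearing gives the formula for $Q$. Conversely, if \eqref{eq:equilibrium} holds, these queue lengths and the masses \eqref{eq:masses}, scaled to sum to $1/2$ in each group, meet all three conditions.
\end{proof}

\subsection{Discriminatory Equilibrium}

Up to an additive constant, $f(x)=\log(a+bt)-\log(1+t)-\frac{1-k}{k}x$ with $t=\sqrt{a/b}\,e^x$. Since
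\[
\frac{bt}{a+bt}-\frac{t}{1+t}=\frac{b-a}{a+b+bt+a/t},
\]
differentiation gives
\begin{equation}\label{eq:slope}
f'(x)=\frac{b-a}{a+b+2\sqrt{ab}\,\cosh x}-\frac{1-k}{k}.
\end{equation}
Hence $f'$ is even and strictly decreasing in $|x|$. It tends to $-(1-k)/k<0$ as $|x|\to\infty$, and its peak is
\begin{equation}\label{eq:peak}
f'(0)=\frac{\sqrt b-\sqrt a}{\sqrt b+\sqrt a}+1-\frac1k=\frac1{\underline{k}}-\frac1k.
\end{equation}
The main theorem needs nothing else about $f$.

\begin{thm}[CKZ, Theorem 1]\label{thm:main}
Let $k>\underline{k}$. There are numbers $0<\underline{Q}<\overline{Q}<\infty$ such that a discriminatory equilibrium exists for every $Q\in(\underline{Q},\overline{Q})$ and for no $Q\notin[\underline{Q},\overline{Q}]$.
\end{thm}

\begin{proof}
By symmetry, it suffices to consider pairs with $x_1>x_2$. Taking polar coordinates of the midpoint and the half-gap, write such a pair as
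\[
x_1=\rho(\cos\theta+\sin\theta),\qquad x_2=\rho(\cos\theta-\sin\theta),\qquad \rho>0,\quad 0<\theta<\pi.
\]
Then
\[
\frac{f(x_1)-f(x_2)}{x_1-x_2}=S(\rho,\theta):=\frac12\int_{-1}^{1}f'\bigl(\rho(\cos\theta+z\sin\theta)\bigr)\,dz,
\]
and the integral defines a continuous function on all of $[0,\infty)\times[0,\pi]$.

Fix $\theta\in[0,\pi]$. The factor $\cos\theta+z\sin\theta$ vanishes for at most one $z$. For every other $z$, the integrand falls strictly from $f'(0)>0$ to $-(1-k)/k<0$ as $\rho$ goes from $0$ to $\infty$. By bounded convergence, so does $S$. Thus $S(\cdot,\theta)$ has exactly one zero $R(\theta)>0$. This zero is continuous in $\theta$, because for small $\varepsilon>0$ the inequalities $S(R(\theta)-\varepsilon,\theta')>0>S(R(\theta)+\varepsilon,\theta')$ hold at $\theta'=\theta$ and hence nearby.

By Lemma~\ref{lem:reduction}, a discriminatory equilibrium exists if and only if $Q=M(\theta)$ for some $\theta\in(0,\pi)$, where
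\[
M(\theta):=\tfrac12N\bigl(R(\theta)(\cos\theta+\sin\theta)\bigr)+\tfrac12N\bigl(R(\theta)(\cos\theta-\sin\theta)\bigr).
\]
The function $M$ is positive and continuous on $[0,\pi]$. Let $\underline{Q}>0$ be its minimum and $\overline{Q}<\infty$ its maximum. It takes no value outside $[\underline{Q},\overline{Q}]$. By the intermediate value theorem, it takes each value in $(\underline{Q},\overline{Q})$ strictly between a minimizer and a maximizer, and so within $(0,\pi)$.

It remains to see that $M$ is not constant. For $r:=R(\pi/2)$ we have $f(r)=f(-r)$, and both equal $f(0)$ because $f-f(0)$ is odd. The pairs $(r,-r)$ and $(0,-r)$ therefore both yield values of $M$. These values differ: $N(r)>N(0)$, since the $B$-queues coincide and $\Theta$ is strictly increasing in $\lambda_G$.
\end{proof}

To interpret the proof, note that $kf'$ is the elasticity of $u_G$ with respect to the queue length. The two terms of \eqref{eq:slope} are what CKZ call the informational effect and the congestion effect. On this scale the first is a bell curve and the second is a constant. Buyers are indifferent between the groups when the two effects cancel on average between $x_2$ and $x_1$. Information prevails when the pair is close to the peak, congestion prevails when it is dilated far enough, and the balance tips exactly once.

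The proof also shows why the statement leaves the endpoints open. At $\theta=0$ and $\theta=\pi$ the two groups are treated alike, so $\underline{Q}$ or $\overline{Q}$ supports discrimination exactly when $M$ attains it at an interior angle.

\subsection{Stability of Ratings-Based Discrimination}

CKZ study stability under the following assumption, which is used in this subsection only.

\begin{ass}\label{as:unique}
Each $Q>0$ admits exactly one non-discriminatory equilibrium.
\end{ass}

Let $U(Q)$ be the buyers' payoff in that equilibrium. Their criterion asks that a small shift of buyers from one group to the other not reward those who move.

\begin{defi}
The equilibrium $(x_1,x_2)$ is stable if $U'(N(x_1))+U'(N(x_2))\le0$.
\end{defi}

\begin{thm}[CKZ, Theorem 2]\label{thm:stable}
Suppose Assumption~\ref{as:unique} holds.
\begin{itemize}
\item If $k\le\underline{k}$, the equilibrium is unique, non-discriminatory, and stable.
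\item If $k>\underline{k}$, the non-discriminatory equilibrium is unstable exactly for $Q$ in a nonempty open subinterval of $[\underline{Q},\overline{Q}]$, and every $Q\in(\underline{Q},\overline{Q})$ admits a stable discriminatory equilibrium.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma~\ref{lem:reduction} and Assumption~\ref{as:unique}, $N$ is a continuous bijection from $\mathbb R$ to $(0,\infty)$, so it is strictly monotone. Wherever $f'\le0$, the chain rule gives $N'>0$, since $u_B^{-1}$ is decreasing and $\Theta$ has positive partial derivatives. Such points exist by \eqref{eq:slope}, so $N$ is increasing. From $U(N(x))=e^{f(x)}$ it follows that $U'(N(x))$ has the sign of $f'(x)$. (If $N'(x)=0$, then $f'(x)>0$ and $U'(N(x))=+\infty$.)

If $k\le\underline{k}$, then \eqref{eq:slope} and \eqref{eq:peak} give $f'\le 0$, with equality at most at $0$. So $f$ is injective and $U'\le0$, which proves the first claim.

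Let $k>\underline{k}$. Then $f'>0$ exactly on $(-R(\pi),R(0))$. The non-discriminatory equilibrium is therefore unstable exactly for $Q\in(M(\pi),M(0))\subset[\underline{Q},\overline{Q}]$.

The last claim follows by CKZ's argument. Fix $Q\in(\underline{Q},\overline{Q})$ and set $g(y):=U(Q+y)-U(Q-y)$ for $y\in(0,Q)$. By Lemma~\ref{lem:reduction}, the zeros of $g$ correspond to the equilibria with $x_1>x_2$, and Theorem~\ref{thm:main} provides one. As $y\to Q$ we have $g(y)\to-\infty$, because $f(x)\to\infty$ as $x\to-\infty$. So $g$ has a largest zero $y^*$ and is negative to its right. Hence $U'(Q+y^*)+U'(Q-y^*)=g'(y^*)\le0$.
\end{proof}

\section{Discussions}

\subsection{Rating Quality}

CKZ measure rating quality by $\beta=\alpha/\delta$ and observe that changing it amounts to rescaling $Q$. This is visible in the present coordinates. Since $\lambda=(2t/\beta)^{1/k}$, a change in $\beta$ at given $t_G$ and $t_B$ multiplies all payoffs by a common factor and leaves the weights $w$ unchanged. So $R$ does not depend on $\beta$, while $N$ and $M$ are proportional to $\beta^{-1/k}$.

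Let $k>\underline{k}$, and let $\underline{Q}_*$ and $\overline{Q}_*$ be the bounds of Theorem~\ref{thm:main} at $\beta=1$. For fixed $Q$, a discriminatory equilibrium then exists if $(\underline{Q}_*/Q)^k<\beta<(\overline{Q}_*/Q)^k$, and only if the weak inequalities hold. This is their Proposition~3.

\subsection{Asymmetric Group Sizes}

If the groups have positive masses $m_1$ and $m_2$, the second condition in \eqref{eq:equilibrium} becomes $Q=m_1N(x_1)+m_2N(x_2)$. The function $R$ is unaffected, and only the two weights in $M$ change. For $k>\underline{k}$, the proof of Theorem~\ref{thm:main} then gives its conclusion for the equilibria that favor group~1, and exchanging the labels gives it for those that favor group~2. CKZ's Theorem~3 goes on to compare the endpoints of these two intervals; that comparison is not reproved here.

\end{document}
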